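\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tau}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\bx}{box}

\title{An Exchange Argument for Spanning Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hofscheier, Katth\"an and Nill proved that the $h^*$-vector of a spanning
  lattice polytope has no internal zeros. More generally, they showed that for
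  any lattice polytope each coset of the lattice generated by its lattice points
  contributes to an interval of $h^*$-coefficients. We give a short elementary
  proof of both statements. It works in one fixed regular triangulation, and its
  only nonstandard step is to exchange one summand in a decomposition of minimal
  weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ehrhart series}

Throughout, $P\subseteq\R^d$ is a $d$-dimensional polytope with vertices in
$\Z^d$, and $\N=\{0,1,2,\dots\}$. The \emph{$h^*$-polynomial}
$h^*_P(t)=\sum_k h^*_kt^k$ is defined by
\[
  \sum_{k\ge0}|kP\cap\Z^d|\,t^k=\frac{h^*_P(t)}{(1-t)^{d+1}} .
\]
Its coefficients are nonnegative integers \cite{Sta80}, its constant term is
$1$, and its degree is denoted by $\deg(P)$.

\subsection{Spanning lattice polytopes}

Put $A\coloneqq(\{1\}\times P)\cap\Z^{d+1}$. We write $C$, $\Gamma$ and $\N A$
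for the convex cone, the group and the monoid generated by $A$, respectively.

\begin{defn}
  The polytope $P$ is \emph{spanning} if $\Gamma=\Z^{d+1}$.
\end{defn}

\begin{ex}
  For the Reeve simplex $\conv(0,e_1,e_2,e_1+e_2+re_3)$ with $r\ge2$, the group
  $\Gamma$ has index $r$, and $h^*_P(t)=1+(r-1)t^2$ has a gap at $t^1$.
\end{ex}

\subsection{The main result}

Our purpose is to give a simple proof that spanning polytopes have no such gaps.

\begin{thm}[{\cite[Theorem~1.3]{HKN18}}]\label{thm:span}
  If $P$ is spanning, then $h^*_k\ge1$ whenever $0\le k\le\deg(P)$.
\end{thm}

As in \cite{HKN18}, this is a special case of a statement about an arbitrary
lattice polytope and an arbitrary coset of $\Gamma$. We prove that statement in
full (Theorem~\ref{thm:coset}). The only outside facts we use are basic
properties of polyhedra and their normal fans.

\subsection{Relation to earlier work}

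We know of two earlier proofs of Theorem~\ref{thm:span}, both by Hofscheier,
Katth\"an and Nill. The first \cite{HKN18} varies a half-open triangulation of
$C$. It follows the contribution of a lattice point as the generic vector moves,
joins regular triangulations by sequences of flips, and controls each flip
through the jumps of a periodic step function. The second \cite{HKN17} combines
Hochster's theorem with extensions of Bertini's theorem and of the Uniform
Position Principle. It gives stronger inequalities for spanning polytopes, which
we do not recover.

In the proof below neither the triangulation nor the generic vector ever
changes, and no commutative algebra is needed. Several of its ingredients are
borrowed. Counting points in parallelepipeds goes back to Stanley \cite{Sta80},
and the generic shift that keeps all points off the walls is due to Beck and
Sottile \cite{BS07}. From \cite{HKN18} we keep the idea of comparing two points
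of a coset by adding elements of $A$ to both. Decompositions of minimal weight
are familiar from Gr\"obner bases of toric ideals \cite[Chapter~8]{Stu96}, and
the finite quotient behind Lemma~\ref{lem:group} is that of Gomory's group
relaxation \cite{Gom65}. The step that we have not found in the literature is
Proposition~\ref{prop:exchange}, which takes the place of the flips and the step
functions.

\subsection{Organization of the paper}

Section~\ref{sec:box} recalls the standard count of box points, states
Theorem~\ref{thm:coset} and deduces Theorem~\ref{thm:span}.
Section~\ref{sec:proof} proves Theorem~\ref{thm:coset}.

\section{Ehrhart Theory and Shifted Lattices}\label{sec:box}

\subsection{Box points}\label{sec:boxpoints}

Fix a coset $L\in\Z^{d+1}/\Gamma$. Writing $u_0$ for the first coordinate of
$u$, define
\[
  h^*_L(t)=\sum_{k\ge0}h^*_k(L)\,t^k\coloneqq(1-t)^{d+1}\sum_{u\in C\cap L}t^{u_0}.
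\]
This is nonzero, because the lattice $\Gamma$ has full rank and the cone $C$ has
full dimension.

Let $\Tau$ be a \emph{triangulation} of $C$, that is, a simplicial fan with
support $C$ whose cones are generated by subsets of $A$. Its maximal cones are
called \emph{cells}, and $V_\sigma\subseteq A$ is the set of the $d+1$
generators of the cell $\sigma$. A \emph{wall} is a hyperplane spanned by a
facet of a cell. For each wall fix a defining linear form $f$ with integer
coefficients. Take $\xi\in C$ on no wall, and scale it so that $|f(\xi)|<1$ for
all these forms. Then
\begin{equation}\label{eq:sign}
  \text{for $u\in\Z^{d+1}$, the number $f(u+\xi)$ is nonzero, and has the sign
  of $f(u)$ if $f(u)\ne0$.}
\end{equation}
Every facet of $C$ spans a wall, so \eqref{eq:sign} and $\xi\in C$ give
\[
  X\coloneqq C\cap(L+\xi)=(C\cap L)+\xi .
\]
The \emph{level} of $x=u+\xi\in X$ is $\lev(x)\coloneqq u_0\in\N$. Adding an
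element of $A$ maps $X$ into $X$ and raises the level by one. By
\eqref{eq:sign}, each $x\in X$ lies in exactly one cell $\sigma(x)$, and it lies
in the interior of that cell.

\begin{defn}
  For $x\in X$, write $x=\sum_{v\in V_{\sigma(x)}}\lambda_vv$, so that all
  $\lambda_v>0$, and set
  \[
    \bx(x)\coloneqq x-\sum_{v\in V_{\sigma(x)}}\lfloor\lambda_v\rfloor v .
  \]
  We call $x$ a \emph{box point} if $\bx(x)=x$, that is, if all $\lambda_v<1$.
\end{defn}

The point $\bx(x)$ lies in $\sigma(x)\cap(L+\xi)$. Hence it is a box point with
the same cell as $x$, and its level is at most $\lev(x)$. The definition also
shows that
\begin{equation}\label{eq:periodic}
  \bx(x+w)=\bx(x)\qquad\text{for all $w\in\N V_{\sigma(x)}$.}
\end{equation}

\begin{lem}\label{lem:count}
  There are finitely many box points, and $h^*_k(L)$ is the number of box points
  of level~$k$.
\end{lem}

\begin{proof}
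  The box points form a bounded subset of the discrete set $L+\xi$. By
  \eqref{eq:periodic}, $X$ is the disjoint union of the sets
  $b+\N V_{\sigma(b)}$ over all box points $b$. As $V_{\sigma(b)}$ is linearly
  independent, such a set contributes $t^{\lev(b)}/(1-t)^{d+1}$ to
  $\sum_{x\in X}t^{\lev(x)}=\sum_{u\in C\cap L}t^{u_0}$.
\end{proof}

\subsection{The general result and the proof of Theorem~\ref{thm:span}}

\begin{thm}[{\cite[Theorem~4.7]{HKN18}}]\label{thm:coset}
  For every lattice polytope $P$ and every coset $L\in\Z^{d+1}/\Gamma$, there
  are integers $0\le a_L\le b_L$ such that
  \[
    \{k\in\N : h^*_k(L)\ne0\}=[a_L,b_L]\cap\Z .
  \]
  By Lemma~\ref{lem:count}, this interval is the set of levels of the box points
  for every choice of $(\Tau,\xi)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
  Take $L=\Gamma=\Z^{d+1}$. Then $h^*_L=h^*_P$, and the interval of
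  Theorem~\ref{thm:coset} contains both $0$ and $\deg(P)$.
\end{proof}

\begin{rem}
  In \cite{HKN18} the theorem is phrased with half-open cells. We check that the
  two statements agree. Let $\mu_v$ and $\xi_v$ be the coordinates of a point
  and of $\xi$ in the basis $V_\sigma$. The half-open cell $\sigma[\xi)$ is given
  by $\mu_v\ge0$ for $\xi_v>0$ and $\mu_v>0$ for $\xi_v<0$, so scaling $\xi$
  does not affect it. Its half-open parallelepiped consists of the
  $p\in\sigma[\xi)$ with $p-v\notin\sigma[\xi)$ for all $v\in V_\sigma$. For a
  lattice point $u\in\sigma[\xi)$, the number $h^*_{\Tau,\xi}(u)$ is defined in
  \cite{HKN18} as the first coordinate of the point of this parallelepiped that
  is congruent to $u$ modulo $\Z V_\sigma$. The assertion there is that
  $h^*_{\Tau,\xi}(C\cap L)$ is an interval independent of $(\Tau,\xi)$.

  By \eqref{eq:sign}, a lattice point $u$ lies in $\sigma[\xi)$ if and only if
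  $u+\xi\in\sigma$. So the box points are the translates by $\xi$ of the points
  of $L$ in the half-open parallelepipeds, and
  $h^*_{\Tau,\xi}(u)=\lev(\bx(u+\xi))$ for $u\in C\cap L$. Thus
  $h^*_{\Tau,\xi}(C\cap L)$ is the set of levels of the box points.
\end{rem}

\section{Proof of Theorem~\ref{thm:coset}}\label{sec:proof}

\subsection{Overview}

Since $h^*_L$ does not depend on $(\Tau,\xi)$, we may choose the triangulation.
We take it to be \emph{regular}: there are weights $\omega\colon A\to\R$ and,
for each cell $\tau$, a linear form $\ell_\tau$ such that
\begin{equation}\label{eq:regular}
  \ell_\tau(a)\le\omega(a)\quad\text{for all $a\in A$, with equality if and only
  if $a\in V_\tau$.}
\end{equation}
We recall the usual construction (cf.\ \cite[Chapter~8]{Stu96}). Choose the
weights linearly independent over $\Q$, and let $\Tau$ be the normal fan of the
nonempty pointed polyhedron
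$\{\ell : \ell(a)\le\omega(a)\text{ for all }a\in A\}$. This fan has support
$C$, and its cell at a vertex $\ell$ is generated by
$\{a\in A:\ell(a)=\omega(a)\}$. That set is linearly independent, since a
rational relation among its elements would give one among their weights.

Fix this $\Tau$, and fix $\xi$ as in Section~\ref{sec:boxpoints}. The theorem
follows from two statements, which are proved in Sections~\ref{sec:exchange}
and~\ref{sec:group}.

\begin{prop}[Exchanging a summand]\label{prop:exchange}
  Let $j\ge1$, and suppose that no box point has level $j$. If $x\in y+\N A$ for
  some $y\in X$ of level $j-1$, then $\bx(x)$ has level less than $j$.
\end{prop}

\begin{lem}[Generating the lattice]\label{lem:group}
  For every cell $\sigma$ we have $\Gamma=\N A-\N V_\sigma$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
  The set of levels of box points is finite and nonempty. Suppose that some box
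  point $y$ has level $j-1$ and that none has level $j$. It suffices to show
  that every box point $z$ has level less than $j$. Since $z-y\in\Gamma$,
  Lemma~\ref{lem:group} gives $w\in\N A$ and $w'\in\N V_{\sigma(z)}$ with
  \[
    x\coloneqq y+w=z+w'.
  \]
  Now $\bx(x)=z$ by \eqref{eq:periodic}, and $\bx(x)$ has level less than $j$ by
  Proposition~\ref{prop:exchange}.
\end{proof}

\subsection{Exchanging a summand}\label{sec:exchange}

Define the weight of $y\in X$ as $c(y)\coloneqq\ell_{\sigma(y)}(y)$. If
$y=\sum_{v\in V_{\sigma(y)}}\lambda_vv$, then $c(y)=\sum_v\lambda_v\,\omega(v)$.
All $\lambda_v$ are positive, so \eqref{eq:regular} shows that for every cell
$\tau$
\begin{equation}\label{eq:convex}
  \ell_\tau(y)\le c(y),\quad\text{with equality if and only if $\tau=\sigma(y)$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
  Consider all decompositions
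  \[
    x=y+a_1+\dots+a_m\qquad\text{with $y\in X$, $\lev(y)=j-1$ and
    $a_1,\dots,a_m\in A$,}
  \]
  where $y$ is now allowed to vary. There is at least one, and there are only
  finitely many because $m=\lev(x)-j+1$. Choose one that minimizes
  $c(y)+\omega(a_1)+\dots+\omega(a_m)$.

  Fix $i$. The point $y+a_i\in X$ has level $j$, so it is not a box point. Hence
  in its cell $\tau$ some generator $a'\in V_\tau$ has coefficient at least $1$.
  Then $y'\coloneqq y+a_i-a'$ lies in $\tau\cap(L+\xi)$, so it is a point of $X$
  with cell $\tau$ and level $j-1$. Replacing $(y,a_i)$ by $(y',a')$ gives
  another decomposition of $x$. By minimality, \eqref{eq:regular} and
  \eqref{eq:convex},
  \[
    c(y)+\omega(a_i)\le c(y')+\omega(a')=\ell_\tau(y'+a')
    =\ell_\tau(y)+\ell_\tau(a_i)\le c(y)+\omega(a_i).
  \]
  So equality holds throughout. By \eqref{eq:convex} this forces
  $\tau=\sigma(y)$, and by \eqref{eq:regular} it forces $a_i\in V_\tau$.

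  Thus every $a_i$ is a generator of the same cell $\sigma(y)$. By
  \eqref{eq:periodic} we get $\bx(x)=\bx(y)$, which has level at most $j-1$.
\end{proof}

\subsection{Generating the lattice}\label{sec:group}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
  The group $\Z V_\sigma$ has finite index $D$ in $\Z^{d+1}$. For $a\in A$ we
  therefore have $-a=(D-1)a-Da\in\N A+\Z V_\sigma$. So the monoid
  $\N A+\Z V_\sigma\subseteq\Gamma$ contains $A$ and $-A$, and it equals
  $\Gamma$. Since $V_\sigma\subseteq A$, it also equals $\N A-\N V_\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:coset}.

\begin{rem}
  The argument was suggested by the following algebraic one, which is not needed
  above and which rests on Hochster's theorem that normal affine monoid algebras
  are Cohen--Macaulay \cite{Hoc72}. Let $B=\Q[\N A]$, and let $S\subseteq B$ be
  a Noether normalization generated by linear forms. The $B$-module $M$ spanned
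  by the monomials in $C\cap L$ is a direct summand of $\Q[C\cap\Z^{d+1}]$. By
  Hochster's theorem it is free over $S$, with $h^*_k(L)$ basis elements in
  degree $k$. Suppose that $h^*_{j-1}(L)\ne0=h^*_j(L)$. The $S$-span $N\neq0$ of
  the basis elements of degree less than $j$ contains all elements of $M$ of
  degree at most $j$, so it is a $B$-submodule. As $M$ is torsion-free of rank
  one over $B$, the quotient $M/N$ is torsion over $B$, hence over $S$. It is
  also free over $S$, so it vanishes. Proposition~\ref{prop:exchange} is the
  elementary counterpart of the step $BN\subseteq N$, and Lemma~\ref{lem:group}
  is that of the rank condition.
\end{rem}

\begin{thebibliography}{HKN18}

\bibitem[BS07]{BS07}
M.~Beck and F.~Sottile, \emph{Irrational proofs for three theorems of Stanley},
European J. Combin. \textbf{28} (2007), 403--409.

\bibitem[Gom65]{Gom65}
R.~E. Gomory, \emph{On the relation between integer and noninteger solutions to
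linear programs}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 260--265.

\bibitem[HKN17]{HKN17}
J.~Hofscheier, L.~Katth\"an, and B.~Nill, \emph{Spanning lattice polytopes and
the Uniform Position Principle}, arXiv:1711.09512, 2017.

\bibitem[HKN18]{HKN18}
J.~Hofscheier, L.~Katth\"an, and B.~Nill, \emph{Ehrhart theory of spanning
lattice polytopes}, Int. Math. Res. Not. IMRN (2018), no.~19, 5947--5973;
arXiv:1608.03166.

\bibitem[Hoc72]{Hoc72}
M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated
by monomials, and polytopes}, Ann. of Math. (2) \textbf{96} (1972), 318--337.

\bibitem[Sta80]{Sta80}
R.~P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete
Math. \textbf{6} (1980), 333--342.

\bibitem[Stu96]{Stu96}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture
Series, vol.~8, Amer. Math. Soc., Providence, RI, 1996.

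\end{thebibliography}

\end{document}
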